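# A Direct Proof of the Equivalence of Price and Preference Heterogeneity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quah and Tserenjigmid (2022) show that three models explain the same finite expenditure data: heterogeneous preferences, preferences related by equivalence scales, and a common preference with stable heterogeneous prices. Their proof rests on Afriat's Theorem. We prove their theorem in full by writing down the common utility function and checking three one-line inequalities. The proof uses no outside result, no revealed preference axiom, and no induction or duality.

## 1 Introduction

If each consumer in a population maximizes a utility function of her own, can one utility function account for them all? The main result of Quah and Tserenjigmid (2022, Theorem 1) says that it can, provided each consumer's prices may differ from the observed price indices by a personal factor that is constant over time. Equivalently, all the utility functions can be taken to be rescalings of a single concave function.

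The only proof we know of is the original one. It translates each consumer's rationality into the generalized axiom of revealed preference (GARP) and shows that GARP survives a rescaling of prices. It then spaces the consumers' price levels so that no revealed preference cycle involves two of them. Finally, it applies Afriat's Theorem (Afriat, 1967; Varian, 1982) to the pooled data. This last step carries the weight of the argument, since it supplies both the common utility function and its concavity.

We show that **the common utility function has a closed form which can be verified directly.** Give each consumer–observation pair $a$ an integer rank $r(a)$, ordering the pairs first by consumer and then by the utility attained. Let consumer $i$'s price factor be proportional to $\epsilon^i$, and let $\mathbf p^a$ and $m^a$ be the prices and total expenditure at $a$. For small $\epsilon>0$, the function

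$$
U(\mathbf y)=\min_a\ \epsilon^{\,r(a)}\left[(1-\epsilon)\,\frac{\mathbf p^a\cdot\mathbf y}{m^a}-1\right] \tag{1}
$$

explains every choice of every consumer. The geometric spacing of the price factors is taken from Quah and Tserenjigmid. Our contribution is formula (1), which replaces the passage through GARP and Afriat's Theorem.

## 2 Setting and definitions

We follow Quah and Tserenjigmid. There are $N$ consumers, $K$ goods and $T$ observations, and these letters also denote the index sets $\{1,\dots,N\}$ and so on. A **data set** $\mathcal E=\{(\mathbf e^{i,t})_{i\in N},\overline{\mathbf p}^t\}_{t\in T}$ lists expenditure allocations $\mathbf e^{i,t}\in\mathbb R^K_+$ and price indices $\overline{\mathbf p}^t\in\mathbb R^K_{++}$. Total expenditure $m^{i,t}=\sum_k e^{i,t}_k$ is strictly positive. We write

$$
\mathbf x^{i,t}=\big(e^{i,t}_k/\overline p^t_k\big)_{k\in K}
\qquad\text{and}\qquad
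\mathscr B(\mathbf p,m)=\{\mathbf x\in\mathbb R^K_+:\mathbf p\cdot\mathbf x\le m\}.
$$

**Heterogeneous preferences.** The data set is **rationalizable with heterogeneous preferences** if there are continuous, strictly increasing functions $u^i:\mathbb R^K_+\to\mathbb R$ such that $\mathbf x^{i,t}$ maximizes $u^i$ on $\mathscr B(\overline{\mathbf p}^t,m^{i,t})$ for all $(i,t)$.

**Equivalence scales.** For a nonempty $R\subseteq K$ and $\beta>0$, put $U^\beta_R(\mathbf x)=U(\beta\mathbf x_R,\mathbf x_{-R})$. The data set is **rationalizable with preferences drawn from an $R$-scale family** if there are a strictly increasing, concave $U:\mathbb R^K_+\to\mathbb R$ and $\beta_1,\dots,\beta_N>0$ such that $\mathbf x^{i,t}$ maximizes $U^{\beta_i}_R$ on $\mathscr B(\overline{\mathbf p}^t,m^{i,t})$ for all $(i,t)$.

**Stable heterogeneous prices.** Factors $\lambda_1,\dots,\lambda_N>0$ determine personal prices, and the bundles that the observed expenditures buy at those prices:

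$$
\mathbf p^{i,t}=\big(\lambda_i\overline{\mathbf p}^t_R,\ \overline{\mathbf p}^t_{-R}\big),
\qquad
\mathbf y^{i,t}=\big(\mathbf x^{i,t}_R/\lambda_i,\ \mathbf x^{i,t}_{-R}\big). \tag{2}
$$

These prices **rationalize** $\mathcal E$ if there is one locally nonsatiated $U:\mathbb R^K_+\to\mathbb R$ such that $\mathbf y^{i,t}$ maximizes $U$ on $\mathscr B(\mathbf p^{i,t},m^{i,t})$ for all $(i,t)$.

Some condition on $U$ is needed here to exclude constant functions. Quah and Tserenjigmid leave it out of their definition, but take $U$ to be increasing and continuous in their argument. We assume only local nonsatiation, and we construct a continuous, strictly increasing and concave $U$. The theorem below therefore holds under any convention between these two.

An **aggregator** is a continuous, strictly increasing function $W:\mathbb R^N_{++}\to\mathbb R_{++}$ with $W(p,\dots,p)=p$. Prices are **consistent in expectation** with respect to $W$ if $W((p^{i,t}_k)_{i\in N})=\overline p^t_k$ for all $k$ and $t$.

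## 3 The Equivalence Theorem

The following is the theorem of Quah and Tserenjigmid. The last sentence records what our construction delivers.

**Theorem 1.** *Let $\mathcal E$ be a data set, and let $R\subseteq K$ satisfy $\mathbf e^{i,t}_R\neq\mathbf 0$ for all $(i,t)$. The following statements are equivalent.*

*(i) $\mathcal E$ is rationalizable with heterogeneous preferences.*

*(ii) $\mathcal E$ is rationalizable with preferences drawn from an $R$-scale family.*

*(iii) For every aggregator $W$ that is homogeneous of degree one, there are $\lambda_1,\dots,\lambda_N>0$ such that the prices (2) are consistent in expectation with respect to $W$ and rationalize $\mathcal E$.*

*When they hold, a single function of the form (1) serves in both (ii) and (iii), with $\beta_i=1/\lambda_i$.*

The proof also shows that (iii) holds for every such $W$ as soon as it holds for one.

**Cross-sectional data.** Suppose that the $N$ allocations at each observation come without the consumers' names. Such data are said to be rationalizable in a given sense if the allocations can be assigned to consumers so that the resulting data set is rationalizable in that sense. Applying Theorem 1 to each assignment gives Corollary 2 of Quah and Tserenjigmid, which equates the discrete random utility model with the stable random price model.

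**Proof sketch of Theorem 1.** Scaling a consumer's prices and scaling the arguments of her utility function are the same change of units. It is therefore enough to verify (1). On the budget set of a pair $b$, the $b$th term of (1) is at most $-\epsilon^{r(b)+1}$. At the bundle chosen at $b$, no term falls below this value:

- A term of higher rank has too small a weight to do so.
- A term of equal rank cannot, because the bundle costs at least that term's budget.
- A term of lower rank is nonnegative, because the bundle lies far enough outside that term's budget.

The complete proof is in the Appendix.

**Relationship to Quah and Tserenjigmid (2022).** We keep two of their ideas: the change of units, and price factors proportional to $\epsilon^i$. An example in the Appendix shows that geometrically spaced factors cannot in general be avoided. We do not need their Proposition 2 on the invariance of GARP, their analysis of cycles, or Afriat's Theorem. Comparisons within a consumer and across consumers are covered by the same three inequalities.

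**Relationship to Afriat (1967).** When $N=1$, the implication from (i) to (ii) says that rationalizable data have a concave rationalization. Any self-contained proof of Theorem 1 must therefore establish this part of Afriat's Theorem.

Taking a minimum of affine functions is Afriat's device, and the difficulty lies in finding the coefficients. Existing proofs find them by recursion (Varian, 1982), by induction or linear programming duality (Fostel, Scarf and Todd, 2004), by the minimax theorem (Geanakoplos, 2013), or by separating convex sets (Beggs, 2021; He and Hu, 2026). See also Polisson and Renou (2016).

The closest argument to ours is the proof in Dziewulski, Lanier and Quah (2024). It too ranks the observations and treats higher, equal and lower ranks separately. It then computes utility levels and multipliers through two interlocking recursions. In (1) these numbers are simply $-\epsilon^{r(a)+1}$ and $(1-\epsilon)\epsilon^{r(a)}/m^a$. Exponential transformations are themselves an old tool for making a utility function concave; see Kannai (1977) for that literature.

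## Appendix

**Proof of Theorem 1.** Consider the following statement.

> $(*)$ There are locally nonsatiated functions $u^i$ such that $\mathbf x^{i,t}$ maximizes $u^i$ on $\mathscr B(\overline{\mathbf p}^t,m^{i,t})$ for all $(i,t)$.

*Step 1: Change of units.* The linear bijection $\mathbf x\mapsto(\mathbf x_R/\lambda_i,\mathbf x_{-R})$ of $\mathbb R^K_+$ carries $\mathscr B(\overline{\mathbf p}^t,m^{i,t})$ onto $\mathscr B(\mathbf p^{i,t},m^{i,t})$, and $\mathbf x^{i,t}$ to $\mathbf y^{i,t}$. Hence, for any function $U$,

$$
\mathbf y^{i,t}\text{ maximizes }U\text{ on }\mathscr B(\mathbf p^{i,t},m^{i,t})
\iff
\mathbf x^{i,t}\text{ maximizes }U^{1/\lambda_i}_R\text{ on }\mathscr B(\overline{\mathbf p}^t,m^{i,t}).
$$

Rescaling preserves local nonsatiation, continuity and strict monotonicity. So each of (i), (ii) and (iii) implies $(*)$. Also, if (iii) holds with a continuous, strictly increasing and concave $U$, then (i) and (ii) hold with the functions $U_R^{1/\lambda_i}$. It remains to derive (iii), with such a $U$, from $(*)$.

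*Step 2: Ranks and prices.* Assume $(*)$ and fix $W$. For $\epsilon\in(0,1)$, set

$$
r(i,t)=iT+\#\{s\in T: u^i(\mathbf x^{i,s})<u^i(\mathbf x^{i,t})\},
\qquad
\lambda_i=\frac{\epsilon^i}{W(\epsilon,\epsilon^2,\dots,\epsilon^N)}.
$$

The integer $r$ orders the pairs first by consumer and then by utility. Two pairs tie exactly when they share both. Homogeneity gives $W(\lambda_1,\dots,\lambda_N)=1$, so the prices (2) are consistent in expectation.

We claim that, for small enough $\epsilon$ and all pairs $a=(i,t)$ and $b=(j,s)$,

$$
r(a)=r(b)\ \Longrightarrow\ \mathbf p^a\cdot\mathbf y^b\ge m^a, \tag{3}
$$

$$
r(a)<r(b)\ \Longrightarrow\ (1-\epsilon)\,\mathbf p^a\cdot\mathbf y^b\ge m^a. \tag{4}
$$

Both premises require $i\le j$. By (2),

$$
\mathbf p^a\cdot\mathbf y^b=\epsilon^{\,i-j}\,\overline{\mathbf p}^t_R\cdot\mathbf x^b_R+\overline{\mathbf p}^t_{-R}\cdot\mathbf x^b_{-R}.
$$

If $i<j$, this cost tends to infinity as $\epsilon\to0$, because $\mathbf x^b_R\ne\mathbf 0$.

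If $i=j$, the cost is $\overline{\mathbf p}^t\cdot\mathbf x^b$, which does not depend on $\epsilon$. When $r(a)<r(b)$, it strictly exceeds $m^a$, because consumer $i$ strictly prefers $\mathbf x^b$ to her choice $\mathbf x^a$. When $r(a)=r(b)$, it is at least $m^a$. Otherwise local nonsatiation would give her an affordable bundle strictly better than $\mathbf x^b$, and hence than $\mathbf x^a$.

There are finitely many pairs, so the claim follows. Fix such an $\epsilon$.

*Step 3: The utility function.* Let $U=\min_{a\in N\times T}\ell_a$, where

$$
\ell_a(\mathbf y)=\epsilon^{\,r(a)}\left[(1-\epsilon)\,\frac{\mathbf p^a\cdot\mathbf y}{m^a}-1\right].
$$

As a minimum of finitely many strictly increasing affine functions, $U$ is continuous, strictly increasing and concave. For any pairs $a$ and $b$,

$$
\ell_a(\mathbf y^b)\ \ge\
\begin{cases}
-\epsilon^{\,r(a)} & \text{if } r(a)\ge r(b)+1, \text{ since } \mathbf p^a\cdot\mathbf y^b\ge0,\\[2pt]
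-\epsilon^{\,r(b)+1} & \text{if } r(a)=r(b), \text{ by (3)},\\[2pt]
0 & \text{if } r(a)<r(b), \text{ by (4)}.
\end{cases}
$$

Each of the three bounds is at least $-\epsilon^{r(b)+1}$. Thus every $\mathbf y\in\mathscr B(\mathbf p^b,m^b)$ satisfies

$$
U(\mathbf y)\ \le\ \ell_b(\mathbf y)\ \le\ -\epsilon^{\,r(b)+1}\ \le\ U(\mathbf y^b).
$$

Since $\mathbf p^b\cdot\mathbf y^b=m^b$, the bundle $\mathbf y^b$ maximizes $U$ on $\mathscr B(\mathbf p^b,m^b)$. This proves (iii). $\square$

The next example is not needed for the proof. It shows that some data sets force the price factors to be geometrically spaced.

**Example.** Let $K=T=N\ge2$, $R=K$ and $L>1$. At observation $t$, good $t$ has price index $L$ and every other good has price index $1$. Consumer $i$ always spends $1$ on good $i$ and nothing on the other goods. The functions $u^i(\mathbf x)=Lx_i+\sum_{k\ne i}x_k$ rationalize these data.

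Suppose that the prices $\lambda_i\overline{\mathbf p}^t$ rationalize the data with a common utility function $U$. For $i\ne j$,

$$
\mathbf p^{i,i}\cdot\mathbf y^{j,j}=\frac{\lambda_i}{L\lambda_j}.
$$

If $1/L<\lambda_i/\lambda_j<L$, then each of $\mathbf y^{i,i}$ and $\mathbf y^{j,j}$ costs less than $1$ when the other is chosen. Local nonsatiation then gives $U(\mathbf y^{i,i})>U(\mathbf y^{j,j})>U(\mathbf y^{i,i})$, which is impossible. Any two factors therefore differ by a ratio of at least $L$, and $\max_i\lambda_i/\min_i\lambda_i\ge L^{N-1}$. $\square$

## References

Afriat, S. N. (1967): "The construction of utility functions from expenditure data," *International Economic Review*, 8, 67–77.

Beggs, A. (2021): "Afriat and arbitrage," *Economic Theory Bulletin*, 9.

Dziewulski, P., J. Lanier, and J. K.-H. Quah (2024): "Revealed preference and revealed preference cycles: a survey," arXiv:2405.08459.

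Fostel, A., H. E. Scarf, and M. J. Todd (2004): "Two new proofs of Afriat's theorem," *Economic Theory*, 24, 211–219.

Geanakoplos, J. (2013): "Afriat from MaxMin," *Economic Theory*, 54, 443–448.

He, T., and R. Hu (2026): "Revisiting the Houtman–Maks index: combinatorial Afriat inequalities and compact formulations," arXiv:2611.40754.

Kannai, Y. (1977): "Concavifiability and constructions of concave utility functions," *Journal of Mathematical Economics*, 4, 1–56.

Polisson, M., and L. Renou (2016): "Afriat's Theorem and Samuelson's 'Eternal Darkness'," *Journal of Mathematical Economics*, 65, 36–40.

Quah, J. K.-H., and G. Tserenjigmid (2022): "Price heterogeneity as a source of heterogeneous demand," arXiv:2201.03784. Result numbers refer to the revised version.

Varian, H. R. (1982): "The nonparametric approach to demand analysis," *Econometrica*, 50, 945–973.
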